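\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\Ball}{\operatorname{Ball}}

\begin{document}

\title[Morita equivalence and the maximal C$^*$-dilation]
{Strong Morita equivalence and the maximal C$^*$-dilation:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Blecher's theorem that the
strong Morita contexts of operator algebras are exactly the left
dilatable subcontexts of Morita contexts of their maximal
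C$^*$-algebras. One direction is a Hahn--Banach argument with states.
The other is read off from a single Hilbert space representation of
the context. Neither uses the calculus of module Haagerup tensor
products, nor any representation theorem for operator spaces, modules
or algebras.
\end{abstract}

\maketitle

\section{Introduction - Morita equivalence and C$^*$-dilations}

Throughout, $\A$ and $\B$ are norm closed algebras of Hilbert space
operators, each with a contractive approximate identity (c.a.i.). They
need not be selfadjoint, unital or separable. Blecher, Muhly and
Paulsen \cite{BMP} extended Rieffel's strong Morita equivalence to
such algebras, and it is natural to ask whether their notion can be
recognized inside a Morita equivalence of C$^*$-algebras. Blecher
\cite[Theorem 5.5]{Bl} showed that it can, provided that one uses the
maximal C$^*$-algebras generated by $\A$ and $\B$: \emph{a strong
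Morita context is the same thing as a left dilatable maximal
subcontext of a C$^*$-Morita context}. The dilation theory of
\cite{Bl} was built for the sake of Morita equivalence, and we regard
this as the main theorem of that paper. Our purpose is to give a
simpler proof of it, in both directions and in full generality.

The argument in \cite{Bl} that such a subcontext is a strong Morita
context is a chain of identifications of module Haagerup tensor
products. The chain is short, but a good deal lies behind it. It needs
the associativity and functoriality of that tensor product, and the
description of a dilation as such a product. It needs the
Christensen--Effros--Sinclair theorem \cite{CES}, in order to embed an
operator module in its maximal dilation. It also needs the
identification of the Haagerup and interior tensor products of
C$^*$-modules \cite{BMP,Bna}. The converse is quoted from Blecher,
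Muhly and Na \cite{BMN}, where the C$^*$-algebraic equivalence
bimodule is again a Haagerup tensor product. The later weak* theory
\cite[\S 5]{BKa}, \cite[\S\S 2--3]{Ka} follows the same plan, and we
know of no treatment which avoids these tools.

The proof below needs only the Hahn--Banach theorem, the GNS
construction, and first facts about C$^*$-algebras and their linking
algebras. In \S 2 we recall the definitions and state the theorem. In
\S 3, which contains the main new step, we write a separating
functional in terms of two vectors in a Hilbert $\B$-module.
Maximality makes this a module over a C$^*$-algebra, and dilatability
then bounds the length of the one vector that is not already under
control. In \S 4 we prove the converse by representing the context on
a pair of Hilbert spaces. The C$^*$-algebraic equivalence bimodule is
then a closed span of products of operators.

Several ingredients are borrowed, although we prove all of them. The
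norm formula (\ref{norming}) occurs in \cite[\S 3]{BFT} and
\cite[\S 4]{BMT}, where it is derived from an equivalence of
categories and used in a semicontinuity argument. The square root
device in Lemma \ref{dil} is also in \cite{BFT}. Lemma \ref{state} is
the familiar separation argument for Haagerup-type norms, as in
\cite{EK,ER}. Factored approximate identities are the basic tool of
\cite{BMP}, and Lemma \ref{ind} is a direct construction of the
induced Hilbert module of \cite[Theorem 3.10]{BMP}; compare the end of
\cite[\S 5]{Bl}. We recall estimates like Lemma \ref{adj} from the
work on generated C$^*$- and W$^*$-algebras in \cite{BMN,BKa}. Thus
\S 4 is an economical arrangement of known ideas.

We now fix notation. We write $\C = C^*_{max}(\A)$ and
$\D = C^*_{max}(\B)$. So $\C$ is generated by a completely isometric
copy of $\A$, and every completely contractive representation of $\A$
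on a Hilbert space extends to a $*$-representation of $\C$. For sets
of operators, $[PQ]$ is the closed span of the products, and $P^*$ is
the set of adjoints. Matrices, rows and columns are finite and of any
compatible sizes, and `contractive' means of norm at most $1$. A left
\emph{operator module} is a complete operator space $V$ with a
nondegenerate action such that $\|av\| \leq \|a\|\,\|v\|$ for matrices
$a$ and $v$; similarly for right modules and bimodules. A Hilbert
space $H$ carries its column structure $B(\mathbb{C},H)$, so a
nondegenerate completely contractive representation makes it an
operator module.

We close the section with an observation about contractions.

\begin{lemma}\label{adj}
Let $s_t : H \to H_t$ and $r_t : H_t \to H$ be nets of contractions
between Hilbert spaces, and let $u$ be a bounded operator. If
$r_t s_t u \to u$ in norm, then $s_t^* s_t u \to u$. If
$u r_t s_t \to u$ in norm, then $u r_t r_t^* \to u$.
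\end{lemma}

\begin{proof}
Put $p_t = 1 - s_t^* s_t$. Then
$p_t^2 \leq p_t \leq 1 - (r_t s_t)^*(r_t s_t)$, so
\[
\|p_t u\|^2 \leq \|u^*u - (r_t s_t u)^*(r_t s_t u)\| \to 0 .
\]
The second assertion follows by taking adjoints.
\end{proof}

In particular, a c.a.i.\ $(e_\alpha)$ of $\A$ satisfies
$e_\alpha^* e_\alpha a \to a$ and $a e_\alpha e_\alpha^* \to a$, and
hence $e_\alpha^* a \to a$ and $a e_\alpha^* \to a$, for $a \in \A$.
This gives the known fact that $(e_\alpha)$ is a c.a.i.\ for every
C$^*$-algebra generated by $\A$.

\section{Contexts and subcontexts.}

\begin{definition}
A \emph{context} $(\A,\B,X,Y)$ consists of an $\A$-$\B$-operator
bimodule $X$, a $\B$-$\A$-operator bimodule $Y$, and bilinear pairings
$X \times Y \to \A$ and $Y \times X \to \B$ whose ranges have dense
span. We write the pairings as products. They must make
\[
\begin{bmatrix} \A & X \\ Y & \B \end{bmatrix}
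\]
an associative algebra, and satisfy $\|xy\| \leq \|x\|\,\|y\|$ and
$\|yx\| \leq \|y\|\,\|x\|$ for matrices $x$ and $y$. The context is a
\emph{strong Morita context} \cite[Definition 3.1]{BMP} if the induced
maps $X \otimes_h Y \to \A$ and $Y \otimes_h X \to \B$ are complete
quotient maps. One then says that $\A$ and $\B$ are \emph{strongly
Morita equivalent}, with \emph{equivalence bimodules} $X$ and $Y$.
\end{definition}

The letters $x$ and $y$ will always denote elements of, or matrices
over, $X$ and $Y$ respectively. `By symmetry' will refer to the
context $(\B,\A,Y,X)$. We first restate the definition without tensor
products, as in \cite[Chapter 2]{BMP}. Put
\[
S_{\B} = \{\, yx : y \text{ a contractive row},\
x \text{ a contractive column} \,\} \subset \Ball(\B),
\]
and define $S_{\A}$ symmetrically.

\begin{lemma}\label{ball}
A context is a strong Morita context if and only if $S_{\A}$ is dense
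in $\Ball(\A)$ and $S_{\B}$ is dense in $\Ball(\B)$.
\end{lemma}

\begin{proof}
A contraction between Banach spaces is a quotient map exactly when it
takes the unit ball onto a dense subset of the unit ball. So, by the
definition of the Haagerup norm, $Y \otimes_h X \to \B$ is a complete
quotient map exactly when the products $yx$ of contractive matrices
are dense in $\Ball(M_n(\B))$ for every $n$. The case $n=1$ is the
density of $S_{\B}$. It implies the other cases, since it provides a
c.a.i.\ $y_\beta x_\beta \in S_{\B}$, and then
$b = \lim_\beta \big(b\,(I_n \otimes y_\beta)\big)(I_n \otimes x_\beta)$
for $b \in M_n(\B)$. The other pairing is handled by symmetry.
\end{proof}

The next definition is \cite[Definitions 3.5 and 5.2]{Bl}.

\begin{definition}
A \emph{C$^*$-context} $(\E,\F,W,Z)$ consists of two C$^*$-algebras,
an $\E$-$\F$-imprimitivity bimodule $W$, and its conjugate $Z$.
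Equivalently, these are the corners of a C$^*$-algebra
\[
\Li = \begin{bmatrix} \E & W \\ Z & \F \end{bmatrix},
\qquad Z = W^*, \quad [WZ] = \E, \quad [ZW] = \F ,
\]
called the linking algebra. A context $(\A,\B,X,Y)$ is a
\emph{subcontext} if its four spaces lie in the corresponding corners,
with the inherited products and matrix norms, and $\A$ and $\B$
generate $\E$ and $\F$. The subcontext is \emph{maximal} if $\E = \C$
and $\F = \D$.

One calls $W$ the \emph{left $\E$-dilation} of $X$ if every completely
bounded $\A$-module map from $X$ into a left $\E$-operator module has
a unique completely bounded $\E$-module extension to $W$, and this
extension has the same completely bounded norm. The subcontext is
\emph{left dilatable} if $W$ is the left $\E$-dilation of $X$ and $Z$
is the left $\F$-dilation of $Y$.
\end{definition}

Nondegeneracy of $X$ and $Y$ is automatic in a subcontext, by the
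comment after Lemma \ref{adj}, because $W = [\E W] = [W \F]$. We can
now state Blecher's theorem. We insert an intermediate condition
(iii), which is all that the proof retains of dilatability.

\begin{theorem}\label{main}
For a context $(\A,\B,X,Y)$ the following are equivalent:
\begin{itemize}
\item[(i)] It is a strong Morita context.
\item[(ii)] It is a left dilatable maximal subcontext of a
C$^*$-context.
\item[(iii)] It is a maximal subcontext of a C$^*$-context, and all
positive functionals $\omega$ on $\D$ and $\psi$ on $\C$ satisfy
\begin{equation}\label{norming}
\|\omega\| = \sup_x \omega(x^*x), \qquad \|\psi\| = \sup_y \psi(y^*y),
\end{equation}
where $x$ and $y$ run over the contractive columns over $X$ and $Y$.
\end{itemize}
In this case $\A$ and $\B$ are strongly Morita equivalent, and $Y$ is
an equivalence bimodule with dual module $X$.
\end{theorem}

The assertion about the dual module is a standard consequence of (i).
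We explain and check it at the end of \S 4.

\section{Dilatable subcontexts and states.}

In this section $(\A,\B,X,Y)$ is a maximal subcontext of
$(\C,\D,W,Z)$, and we compute in the linking algebra $\Li$. We shall
prove (ii) $\Rightarrow$ (iii) $\Rightarrow$ (i).

\begin{lemma}\label{dil}
If the subcontext is left dilatable, then {\rm (\ref{norming})} holds.
\end{lemma}

\begin{proof}
Extend $\omega$ to $\Li$ by compressing to the corner $\D$, and let
$\xi$ be the GNS vector of the extension. Then $H = [W\xi]$ is a
nondegenerate Hilbert $\C$-module, and $T(w) = w\xi$ is a $\C$-module
map from $W$ to $H$. The completely bounded norm of a map into $H$ may
be computed on columns, since the norm of a matrix over $H$ is found
by multiplying it on the right by scalar unit vectors. Thus
\[
\|T\|_{cb}^2 = \sup_w \omega(w^*w) \leq \|\omega\| , \qquad
\|T|_X\|_{cb}^2 = \sup_x \omega(x^*x) ,
\]
the suprema being over contractive columns. These two numbers are
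equal, because $W$ is the dilation of $X$.

Now let $d = z w_0$ be a contraction in $\D$, with $z$ any row over
$Z$ and $w_0$ any column over $W$. Then $w = (z^*z)^{1/2} w_0$ is a
column over $W$ with $w^*w = d^*d$. Such $d$ are dense in $\Ball(\D)$,
so the first supremum equals $\|\omega\|$. The formula for $\psi$
follows by symmetry.
\end{proof}

\begin{lemma}\label{state}
Let $g$ be a linear functional on $\B$ with $|g| \leq 1$ on $S_{\B}$.
Then there is a state $\varphi$ on the unitization $\D^1$ such that
\[
|g(yx)| \leq \varphi(yy^*)^{1/2}\, \|x\|
\]
for all rows $y$ and columns $x$.
\end{lemma}

\begin{proof}
Let $\Gamma \subset \D^1$ be the set of elements
$yy^* - |g(yx)|^2 1$, with $y$ a row and $x$ a contractive column. It
is closed under positive multiples. It is also closed under sums.
Indeed, given $(y_1,x_1)$ and $(y_2,x_2)$, choose a unit vector
$\mu \in \mathbb{C}^2$ with
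$|\sum_k \mu_k g(y_k x_k)|^2 = \sum_k |g(y_k x_k)|^2$, and use
\[
y = \begin{bmatrix} y_1 & y_2 \end{bmatrix}, \qquad
x = \begin{bmatrix} \mu_1 x_1 \\ \mu_2 x_2 \end{bmatrix}.
\]
The spectrum of $yy^* - |g(yx)|^2 1$ contains
$\|y\|^2 - |g(yx)|^2 \geq 0$. So $\Gamma$ misses the convex cone of
negative invertible elements, which is open in the selfadjoint part of
$\D^1$. By the Hahn--Banach theorem, some real linear functional is
strictly negative on that cone and nonnegative on $\Gamma$. After
normalization it defines the required state.
\end{proof}

\begin{proposition}\label{strong}
If {\rm (\ref{norming})} holds, then $(\A,\B,X,Y)$ is a strong Morita
context.
\end{proposition}

\begin{proof}
We first combine the two halves of (\ref{norming}). For a contractive
column $x$ with entries $x_1,\dots,x_n$, the positive functional
$\psi = \sum_i \omega(x_i^* \,\cdot\, x_i)$ on $\C$ has norm
$\omega(x^*x)$. For a column $y$ we have $\psi(y^*y) = \omega(c^*c)$,
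where $c = (I_n \otimes y)x$. Hence every positive functional $\omega$
on $\D$ satisfies
\begin{equation}\label{both}
\|\omega\| = \sup \{\, \omega(c^*c) : c = yx,\
y \text{ a contractive matrix},\ x \text{ a contractive column} \,\}.
\end{equation}
Note that each such $c$ is a column over $\B$.

The set $S_{\B}$ is absolutely convex, as one sees by concatenating
rows and columns with weights $\sqrt{t}$ and $\sqrt{1-t}$. By Lemma
\ref{ball}, symmetry and the Hahn--Banach theorem, it suffices to show
that a bounded functional $g$ on $\B$ with $|g| \leq 1$ on $S_{\B}$
has $\|g\| \leq 1$.

Take $\varphi$ from Lemma \ref{state}, with GNS representation $\pi$
and unit vector $\eta$. Let $b$ be a row over $\B$, $y$ a matrix, and
$x$ a column. Since $b y y^* b^* \leq \|y\|^2 bb^*$, we have
\begin{equation}\label{est}
|g(byx)| \leq \|\pi(b)^*\eta\| \, \|y\| \, \|x\| .
\end{equation}
The space $K = [\pi(\B)^*\eta]$ is invariant under $\pi(\B)^*$. So
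$\sigma(b) = (\pi(b)^*|_K)^*$ defines a completely contractive
representation of $\B$ on $K$. \emph{By maximality, $\sigma$ extends
to a $*$-representation of $\D$.} The extension is nondegenerate,
since $[\sigma(\B)^* K] = K$.

Fix $b_0 = y_0 x_0$, where $y_0$ is a row and $x_0$ is a column, of
any norms. By (\ref{est}) and the Riesz representation theorem there
is a vector $\zeta \in K$ with
\[
g(b b_0) = \langle \zeta , \pi(b)^* \eta \rangle \qquad (b \in \B).
\]
We claim that $\|\zeta\| \leq \|b_0\|$. Let $c = yx$ be as in
(\ref{both}), of length $m$ say. For every row $b$ over $\B$ of length
$m$, (\ref{est}) gives
\[
|\langle \sigma(c)\zeta , \pi(b)^*\eta \rangle|
= |\langle \zeta , \pi(bc)^*\eta \rangle|
= |g(b\,y\,(x b_0))|
\leq \|\pi(b)^*\eta\| \, \|b_0\| .
\]
The vectors $\pi(b)^*\eta$ are dense in $K^m$, so
$\|\sigma(c)\zeta\| \leq \|b_0\|$. Now apply (\ref{both}) to
$\omega = \langle \sigma(\cdot)\zeta,\zeta\rangle$, whose norm is
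$\|\zeta\|^2$. This proves the claim.

It follows that $|g(b b_0)| \leq \|b\|\,\|b_0\|$ for $b \in \B$.
Letting $b$ run through a c.a.i., we get $|g(b_0)| \leq \|b_0\|$. The
elements $b_0$ are dense in $\B$, and so $\|g\| \leq 1$.
\end{proof}

\section{The C$^*$-context generated by a strong Morita context.}

It remains to prove (i) $\Rightarrow$ (ii). Let $(\A,\B,X,Y)$ be a
strong Morita context. By Lemma \ref{ball}, $\B$ has a c.a.i.
\[
f_\beta = y_\beta x_\beta ,
\]
with $y_\beta$ a contractive row and $x_\beta$ a contractive column.
Next to a matrix, $x_\beta$ and $y_\beta$ stand for
$I_n \otimes x_\beta$ and $I_n \otimes y_\beta$. For matrices $x$ and
$y$ we have $x = \lim (x y_\beta) x_\beta$ and
$y = \lim y_\beta (x_\beta y)$, and therefore
\begin{equation}\label{norms}
\|x\| = \sup_\beta \|x y_\beta\| , \qquad
\|y\| = \sup_\beta \|x_\beta y\| .
\end{equation}
The norms on the right are those of matrices over $\A$.

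By a \emph{representation} of the context we mean four complete
contractions
\[
\A \to B(H), \quad \B \to B(K), \quad X \to B(K,H), \quad Y \to B(H,K),
\]
for Hilbert spaces $H$ and $K$, which respect all the products.

\begin{lemma}\label{ind}
Every completely contractive representation of $\A$ on a Hilbert space
$H$ is part of a representation of the context.
\end{lemma}

\begin{proof}
Let $K_0 = Y \otimes_{\A} H$, the purely algebraic tensor product. The
rules
\[
y h = y \otimes h, \qquad x(y \otimes h) = (xy)h, \qquad
b(y \otimes h) = by \otimes h
\]
define actions on $H$ and $K_0$ which respect all the products. For a
column $u \in K_0^n$ put
\[
\|u\| = \sup \{\, \|xu\| :
x \text{ a contractive matrix with $n$ columns} \,\},
\]
where $xu$ is normed in a Hilbert space sum of copies of $H$. Directly
from this definition,
\begin{equation}\label{cc}
\|yh\| \leq \|y\|\,\|h\|, \qquad \|xu\| \leq \|x\|\,\|u\|, \qquad
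\|bu\| \leq \|b\|\,\|u\|
\end{equation}
for matrices $y$, $x$, $b$ and columns $h$ over $H$. Every $u$ has the
form $yh$, so $\|u\|$ is finite. If $x$ is contractive, then
\[
\|xu\| = \lim_\beta \|(x y_\beta)(x_\beta u)\|
\leq \liminf_\beta \|x_\beta u\| .
\]
Since also $\|x_\beta u\| \leq \|u\|$, we obtain
$\|u\|^2 = \lim_\beta \sum_i \|x_\beta u_i\|^2$. For $n=1$ this shows
that the seminorm on $K_0$ obeys the parallelogram law. For general
$n$ it shows that $\|u\|^2 = \sum_i \|u_i\|^2$. Let $K$ be the Hilbert
space obtained from $K_0$ by dividing out the null vectors and
completing. By (\ref{cc}) the actions pass to $K$ and are completely
contractive.
\end{proof}

\begin{proposition}\label{conv}
The context is a left dilatable maximal subcontext of a C$^*$-context.
\end{proposition}

\begin{proof}
Apply Lemma \ref{ind} to the restriction to $\A$ of a faithful
representation of $\C$. By symmetry, do the same for $\B$ and $\D$.
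Take the direct sum of the two resulting representations of the
context. The $*$-representations of $\C$ and $\D$ which extend the
actions of $\A$ and $\B$ on this sum each have a faithful summand, and
so are faithful. By (\ref{norms}), $X$ and $Y$ are represented
completely isometrically. We may therefore suppose that
\[
\C \subset B(H), \quad \D \subset B(K), \quad X \subset B(K,H), \quad
Y \subset B(H,K),
\]
and that all products are products of operators.

For $x \in X$ and $y \in Y$, Lemma \ref{adj} gives
\[
x = \lim_\beta (x y_\beta) y_\beta^* \in [\A Y^*], \qquad
y^* = \lim_\beta (x_\beta y)^* x_\beta \in [\A^* X] .
\]
Using this and symmetry, we may define
\[
W = [\C X] = [\C Y^*], \qquad Z = [\D Y] = [\D X^*] .
\]
These contain $X$ and $Y$ respectively. The first description of $W$
shows that $W\B \subset W$, and the second that $W \B^* \subset W$. So
$W \D \subset W$, and hence $Z^* = [X\D] \subset W$. By symmetry
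$W^* \subset Z$, so that $Z = W^*$. Using both descriptions again,
\[
[WZ] = [W W^*] = [\C X Y \C] = [\C \A \C] = \C ,
\]
and likewise $[ZW] = \D$. Thus $(\C,\D,W,Z)$ is a C$^*$-context, and
$(\A,\B,X,Y)$ is a maximal subcontext of it.

Now let $T$ be a completely bounded $\A$-module map from $X$ into a
left $\C$-operator module $V$. Define $T_\beta : W \to V$ by
\[
T_\beta(w) = (w y_\beta)\, T(x_\beta) .
\]
These are $\C$-module maps with $\|T_\beta\|_{cb} \leq \|T\|_{cb}$,
and $T_\beta(x) = T(x f_\beta) \to T(x)$ for $x \in X$. Since
$W = [\C X]$, they converge pointwise on $W$. The limit is a
$\C$-module extension of $T$ with the same completely bounded norm,
and it is the only bounded one. So $W$ is the left $\C$-dilation of
$X$. By symmetry $Z$ is the left $\D$-dilation of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{dil} and Propositions \ref{strong} and \ref{conv} show that
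(i), (ii) and (iii) are equivalent. By definition, (i) makes $Y$ an
equivalence bimodule. Its dual module is the space of completely
bounded right $\A$-module maps $T : Y \to \A$ such that
$T(f_\beta \,\cdot\,) \to T$ in the completely bounded norm. By
(\ref{norms}), letting $x$ act as $y \mapsto xy$ embeds $X$ in this
space by a completely isometric bimodule map. The range is closed, and
it is dense because $T(f_\beta \,\cdot\,)$ is the image of
$T(y_\beta) x_\beta \in X$.
\end{proof}

\noindent {\bf Remark.} The isomorphisms
$Y \otimes_{h\A} X \cong \B$ and $X \otimes_{h\B} Y \cong \A$, through
which the proof in \cite{Bl} passes, follow from (i) in the usual way
\cite{BMP}. Let $m : Y \otimes_{h\A} X \to \B$ be the surjective
complete contraction given by the pairing. The complete contractions
$b \mapsto b y_\beta \odot x_\beta$ take $m(u)$ to $u f_\beta$, which
tends to $u$. So $m$ is a complete isometry.

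\medskip

\noindent {\bf Final remark.} In \S 3 maximality is used at just one
point, namely to extend the compression $\sigma$ from $\B$ to $\D$. A
compression of this kind need not extend to a smaller C$^*$-algebra
generated by $\B$. For smaller C$^*$-algebras the theorem does in fact
fail: Blecher and Jarosz \cite{BJ} give dilatable subcontexts which
are not strong Morita contexts.

\end{document}
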